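\documentclass[a4paper]{llncs}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\mainmatter

\title{Small CL-Shellable Posets with No EL-Shellings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Small CL-Shellable Posets with No EL-Shellings}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
We give a short proof of Li's theorem that CL-shellability does not imply
EL-shellability, for either ungraded or graded posets. Our two examples have
18 and 17 elements. They fail to be EL-shellable because the complete graph
$K_4$ has more edges than vertices.
\end{abstract}

\section{Introduction}

EL-shellability is due to Bj\"orner \cite{B80}. Bj\"orner and Wachs weakened it
to CL-shellability \cite{BW82,BW83} and later carried both notions over to
ungraded posets \cite{BW96}. Li \cite{Li} proved that the two notions differ, by
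constructing one ungraded and one graded example. Li's graded example has rank 5
and 160 elements. It is assembled from four copies of the dual face lattice of a
complex of Hachimori \cite{H}, in which one facet is last in every shelling, and
its CL-shellability is checked by a case analysis of recursive atom orderings.
In this paper we prove Li's theorem directly from the definitions, with one
explicit labeling and one use of the pigeonhole principle.

We keep one idea from \cite{Li}: a distinguished atom lies below nearly
everything and is placed first, while the other atoms make incompatible demands
on the increasing chains higher up. Our demands come from a count of edges, so
no element has to be forced into last place. The obstruction only involves which
chains of length two are increasing. Ehrenborg and Readdy \cite{ER} took this
point of view to show that certain Eulerian posets have no R-labeling. Our
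labeling is a variant of the standard labeling of the Boolean lattice.

We recall the definitions, and refer to \cite{W} for background. All posets are
finite and bounded, and $x\lessdot y$ means that $y$ covers $x$. A poset is
\emph{graded} if its maximal chains all have the same length, called its
\emph{rank}. Labels lie in an arbitrary poset and are read upward along a chain.
The word ``increasing'' may be read throughout as either weakly or strictly
increasing, since our proofs work under both conventions.

\begin{defn}
An EL-labeling of a poset is a labeling of its cover relations such that every
interval $[x,y]$ has exactly one increasing maximal chain, and this chain is
lexicographically earlier than the other maximal chains of $[x,y]$. A poset with
an EL-labeling is EL-shellable.
\end{defn}

A \emph{root} of $x$ is a maximal chain $r$ of $[\hat0,x]$. In a
\emph{chain-edge labeling}, the label of $x\lessdot y$ may depend on the root of
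$x$. The maximal chains of the \emph{rooted interval} $[x,y]_r$ are the maximal
chains of $[x,y]$, labeled as continuations of $r$.

\begin{defn}
A CL-labeling is a chain-edge labeling such that every rooted interval $[x,y]_r$
has exactly one increasing maximal chain, and this chain is lexicographically
earlier than the other maximal chains of $[x,y]_r$. A poset with a CL-labeling
is CL-shellable.
\end{defn}

\begin{thm}[Li \cite{Li}]\label{main}
There exist an ungraded poset and a graded poset that are CL-shellable but not
EL-shellable.
\end{thm}

Section 2 treats the ungraded example, and Section 3 obtains the graded one by
deleting a single element. The closing Remark is not needed for
Theorem~\ref{main}. It shows that the graded example answers two open questions
and has the least possible rank.

\section{Ungraded Example}

Let $K$ be the complete graph on $\{1,2,3,4\}$. For each vertex $c$, let $S_c$
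be the \emph{star} with center $c$, formed by the three edges at $c$. The poset
$Q$ in Figure~\ref{fig} has the following 18 elements:
\begin{itemize}
\item a minimum $\hat0$, covered by the five graphs $K,S_1,S_2,S_3,S_4$;
\item the six edges $ij$ of $K$, each covering the three graphs $K,S_i,S_j$ that
contain it;
\item the four vertices of $K$, each covering the three edges that contain it;
\item a maximum $\hat1$, covering the vertices, which we regard as the empty
graph;
\item one more element $z$, with $\hat0\lessdot z\lessdot\hat1$.
\end{itemize}
The maximal chain through $z$ has length 2, so $Q$ is ungraded: all its other
maximal chains have the form
\begin{equation}\label{chain}
\hat0\lessdot H\lessdot ij\lessdot i\lessdot\hat1,
\end{equation}
where $H$ is $K$ or a star, and $ij$ is an edge of $H$. Starting from $H$, such
a chain deletes two vertices, then one, then the last one.

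\begin{figure}
\centering
\begin{tikzpicture}[xscale=1.25,yscale=1,every node/.style={inner sep=2pt}]
\node (bot) at (0,0) {$\hat0$};
\node (K) at (0,1) {$K$};
\foreach \i/\x in {1/-2.4,2/-1.2,3/1.2,4/2.4}
  {\node (S\i) at (\x,1) {$S_{\i}$};}
\foreach \i/\j/\x in {1/2/-2.5,1/3/-1.5,1/4/-0.5,2/3/0.5,2/4/1.5,3/4/2.5}
  {\node (e\i\j) at (\x,2.5) {$\i\j$};}
\foreach \i/\x in {1/-1.8,2/-0.6,3/0.6,4/1.8}
  {\node (v\i) at (\x,4) {$\i$};}
\node (top) at (0,5) {$\hat1$};
\node (z) at (3.8,2.5) {$z$};
\draw (bot)--(K);
\foreach \i in {1,2,3,4} {\draw (bot)--(S\i) (v\i)--(top);}
\foreach \i/\j in {1/2,1/3,1/4,2/3,2/4,3/4}
  {\draw (K)--(e\i\j) (S\i)--(e\i\j) (S\j)--(e\i\j)
         (e\i\j)--(v\i) (e\i\j)--(v\j);}
\draw[dashed] (bot) to[out=0,in=-90] (z);
\draw[dashed] (z) to[out=90,in=0] (top);
\end{tikzpicture}
\caption{The ungraded poset $Q$. Deleting $z$ leaves the graded poset $P$.}
\label{fig}
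\end{figure}

\paragraph{$Q$ is CL-shellable.}
Along a chain (\ref{chain}), give each vertex $k$ the \emph{weight} $k$, except
that the center of $H$ has weight 5 when $H$ is a star. Label the first step $0$
if $H=K$, and $5+c$ if $H=S_c$. Label each later step by the largest weight that
it deletes. Label the two steps through $z$ by $6$ and $5$, in that order. A
label depends only on its step and on the atom used, so this is a chain-edge
labeling. Consecutive labels are never equal.

Consider a rooted interval $[A,B]_r$. There is nothing to check if its length is
at most 1, so assume that it is longer.

Suppose first that $A\neq\hat0$. The root determines $H$, and hence the weights.
A maximal chain of $[A,B]_r$ deletes the vertices of $A$ that are not in $B$. It
is increasing exactly when every step deletes the lightest vertex, or the
lightest pair, still to be deleted. There is exactly one such chain. Indeed, the
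only restriction on the order of deletion is that the first step from a star
must keep the center. That step takes the two lightest of at least three
vertices, and the center is the heaviest, so the restriction is met. Any other
chain, at the first step where it differs, deletes the same number of vertices
but not the lightest ones, and so has a larger label there. Thus the increasing
chain is lexicographically first.

Now suppose that $A=\hat0$. Since $B$ is not an atom, $K<B$. The chains through
$K$ begin with the label $0$, which is smaller than every other label. By the
previous paragraph exactly one of them is increasing, and it precedes the rest
of them. A chain through any other atom begins with a label at least 6, followed
by a label at most 5. It is therefore not increasing, and it comes after the
chains through $K$. Hence we have a CL-labeling. \qed

\paragraph{$Q$ is not EL-shellable.}
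Suppose that $Q$ has an EL-labeling. For each edge $ij$ of $K$, exactly one of
the two chains
\[
ij\lessdot i\lessdot\hat1,\qquad ij\lessdot j\lessdot\hat1
\]
is increasing. Direct the edge toward the vertex on that chain. There are six
edges and four vertices, so some vertex $c$ has two outgoing edges, say $c\to i$
and $c\to j$.

The chain $S_c\lessdot ci\lessdot i$ is the only maximal chain of $[S_c,i]$, so
it is increasing. The chain $ci\lessdot i\lessdot\hat1$ is increasing because
$c\to i$. The same holds with $j$ in place of $i$. Therefore
\[
S_c\lessdot ci\lessdot i\lessdot\hat1
\qquad\mbox{and}\qquad
S_c\lessdot cj\lessdot j\lessdot\hat1
\]
are two increasing maximal chains of $[S_c,\hat1]$, a contradiction. \qed

\section{Graded Example}

Let $P=Q\setminus\{z\}$. Its maximal chains are the chains (\ref{chain}), so $P$
is graded of rank 4, with 17 elements. Its intervals are the same as in $Q$,
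except that $[\hat0,\hat1]$ has lost one chain, which was not increasing. So the
labeling of Section 2 restricts to a CL-labeling of $P$. The argument against an
EL-labeling used only intervals above the stars, and applies to $P$ unchanged.
This proves Theorem~\ref{main}. \qed

\section*{Remark}

\paragraph{A question of Lacina and Stadnyk.}
Kozlov's CC- and EC-labelings \cite{K} can be described as follows \cite{LS}.
Call a rooted chain $x\lessdot y\lessdot w$ a \emph{topological ascent} if it
lexicographically precedes all other maximal chains of its rooted interval. A
\emph{CC-labeling} is a chain-edge labeling in which every rooted interval has
exactly one maximal chain made of topological ascents, and no maximal chain of
the interval has a label sequence equal to, or a prefix of, that of another. It
is an \emph{EC-labeling} if the labels do not depend on roots. Lacina and
Stadnyk \cite[Figure 1]{LS} leave open whether a graded CC-shellable poset can
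fail to be EC-shellable.

The poset $P$ is such a poset. In our labeling the topological ascents are
exactly the increasing chains of length two. Distinct maximal chains of a rooted
interval have distinct label sequences of equal length, because a step from
$\hat0$ is determined by its label, and so is a step that deletes one vertex.
Thus $P$ is CC-shellable. The pigeonhole argument, with ``increasing'' replaced
by ``made of topological ascents'', shows that $P$ is not EC-shellable.

\paragraph{A question of Li.}
An ordering $a_1,\dots,a_t$ of the atoms of a poset is \emph{recursive} if the
poset has length 1, or if
\begin{enumerate}
\item each $[a_j,\hat1]$ has a recursive atom ordering that begins with those of
its atoms that lie above some $a_i$ with $i<j$, and
\item whenever $i<j$ and $a_i,a_j<y$, there are $k<j$ and $u$ with
$a_j\lessdot u\leq y$ and $a_k<u$.
\end{enumerate}
Li \cite[Remark]{Li} asks for a CL-shellable poset, not EL-shellable, in which
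any two atoms of any interval $[x,\hat1]$ occur in both orders among the
recursive atom orderings of that interval. In $P$, every atom of every
$[x,\hat1]$ can even be placed first.

In an interval of length at most 2, every atom ordering is recursive. It follows
that an ordering of the edges of an atom $H$ is recursive for $[H,\hat1]$ as
soon as each edge after the first meets an earlier one. Such an ordering can
begin with any edge. It remains to treat $x=\hat0$, where we claim that every
ordering with $K$ first or second is recursive. Condition 1 holds because the
edges of a star may be taken in any order, and the edges of $K$ may begin with
those of any star. For condition 2, if $a_j$ is a star then $K$ precedes it, and
any edge $u\leq y$ of $a_j$ will do. If $a_j=K$, take an edge $u\leq y$ of the
star $a_1$.

\paragraph{Rank 4 is the least possible.}
Graded posets of rank at most 2 are clearly EL-shellable. Consider a
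CL-shellable graded poset of rank 3. By \cite[Theorem 3.2]{BW83}, a graded poset
is CL-shellable if and only if it has a recursive atom ordering, so fix one,
$a_1,\dots,a_t$. Using condition 2 with $y=\hat1$, choose coatoms $b_j>a_j$ such
that, for $j>1$, the coatom $b_j$ also covers an earlier atom. Label
$\hat0\lessdot a_1$ by $0$, and $\hat0\lessdot a_j$ by $j+3$ for $j>1$. Label
each $a_j\lessdot b_j$ by $1$ and each $b\lessdot\hat1$ by $2$. Label each
remaining $a_j\lessdot b$ by $3$ if $b$ covers an earlier atom, and by $t+4$
otherwise. The only increasing maximal chain of $[a_j,\hat1]$ passes through
$b_j$. That of $[\hat0,b]$ passes through the earliest atom below the coatom
$b$, and that of $[\hat0,\hat1]$ passes through $a_1$ and $b_1$. Each is
lexicographically first in its interval, so this is an EL-labeling.

\begin{thebibliography}{10}

\bibitem{B80}
A.~Bj\"orner.
Shellable and Cohen--Macaulay partially ordered sets.
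{\em Trans. Amer. Math. Soc.}, 260:159--183, 1980.

\bibitem{BW82}
A.~Bj\"orner and M.~Wachs.
Bruhat order of Coxeter groups and shellability.
{\em Adv. Math.}, 43:87--100, 1982.

\bibitem{BW83}
A.~Bj\"orner and M.~Wachs.
On lexicographically shellable posets.
{\em Trans. Amer. Math. Soc.}, 277:323--341, 1983.

\bibitem{BW96}
A.~Bj\"orner and M.~Wachs.
Shellable nonpure complexes and posets. I.
{\em Trans. Amer. Math. Soc.}, 348:1299--1327, 1996.

\bibitem{ER}
R.~Ehrenborg and M.~Readdy.
On the non-existence of an $R$-labeling.
arXiv:1009.4510, 2010.

\bibitem{H}
M.~Hachimori.
{\em Combinatorics of constructible complexes}.
PhD thesis, University of Tokyo, 2000.

\bibitem{K}
D.~Kozlov.
General lexicographic shellability and orbit arrangements.
{\em Ann. Comb.}, 1:67--90, 1997.

\bibitem{LS}
S.~Lacina and G.~Stadnyk.
Equivalences and distinctions in lexicographic shellability of posets.
arXiv:2503.22110, 2025.

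\bibitem{Li}
T.~Li.
CL-shellable posets with no EL-shellings.
arXiv:1907.06833, 2019.

\bibitem{W}
M.~Wachs.
Poset topology: tools and applications.
arXiv:math/0602226, 2006.

\end{thebibliography}

\end{document}
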